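\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\vec{\mathcal I}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

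\begin{document}

\title[Canonical stochastic quantization of LCFT]
{Canonical stochastic quantization of\\ Liouville conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic damped wave equation associated with Liouville
conformal field theory on an arbitrary closed Riemannian surface with vertex
insertions. Let $0<\g<\sqrt6-\sqrt2$ and $Q=\frac2\g+\frac\g2$, and suppose
that the weights satisfy the first Seiberg bound and are smaller than
$Q-\sqrt2$. We prove almost sure global well-posedness, invariance of the
Liouville Gibbs measure, and exponential convergence to equilibrium. In this
range, this answers a question of Oh, Robert, Tzvetkov, and Wang (2020).
Well-posedness and invariance also hold for the undamped deterministic
equation. We build on the physical space approach of Forlano and Zine. The
new step is to show that the wave kernel, integrated against the Gaussian
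multiplicative chaos, is a bounded operator on an $L^p$-space of the chaos
itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Liouville conformal field theory}
Let $\Sigma$ be a closed connected smooth Riemannian surface, with
Laplace--Beltrami operator $\Delta$ and scalar curvature $\mathcal R$. Fix
distinct points $x_1,\dots,x_L\in\Sigma$, called punctures, and weights
$\al_1,\dots,\al_L\in\R$. This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
\dt^2u+\kk\dt u-\Delta u+2\pi\nu\g e^{\g u}=2\pi J+\sqrt{4\pi\kk}\,\xi,\\
(u,\dt u)|_{t=0}=(u_0,u_1),
\end{cases}
\qquad (t,x)\in\R_+\times\Sigma,
\end{equation}
where $\xi$ is a space-time white noise, $\kk\ge0$, $\nu>0$, $0<\g<2$, and
\[
J=\sum_{\ell=1}^L\al_\ell\delta_{x_\ell}-\frac{Q}{4\pi}\mathcal R,
\qquad Q=\frac2\g+\frac\g2 .
\]
Zero weights are allowed, so we may assume $L\ge1$. For $\kk>0$, equation
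\eqref{eq} is the canonical stochastic quantization, in the sense of
\cite{PW,RSS}, of the formal measure
\begin{equation}\label{formal}
d\rho(u)\propto\prod_{\ell=1}^Le^{\al_\ell u(x_\ell)}
\exp\Big(-\frac1{4\pi}\int_\Sigma\big(|\nabla u|^2+Q\mathcal Ru
+4\pi\nu e^{\g u}\big)dx\Big)du .
\end{equation}
This is Polyakov's path integral \cite{Po} for Liouville conformal field
theory (LCFT). It was constructed in \cite{DKRV,DRV,GRV} under the Seiberg
bounds $\max_\ell\al_\ell<Q$ and
\begin{equation}\label{seiberg}
s:=\langle J,1\rangle=\sum_{\ell=1}^L\al_\ell-Q\chi(\Sigma)>0,
\end{equation}
where $\chi(\Sigma)$ is the Euler characteristic.

The parabolic stochastic quantization of \eqref{formal} was initiated by
Garban \cite{Ga} on the sphere and the torus. Oh, Robert, Tzvetkov, and Wang
\cite{ORTW} constructed invariant parabolic dynamics on closed surfaces for
$\g<\sqrt2$ and $\max_\ell\al_\ell<Q-\g$. For exponential interactions on
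the torus without insertions, the parabolic theory now covers all $\g<2$; see
\cite{HKK,CH}. In \cite[Remark 4.4]{ORTW}, the authors ask for the analogue
of their theorem for the stochastic damped wave equation. The same problem is
recorded as open in \cite[Section 1]{ORW}. To our knowledge, it has not been
solved for any surface or any $\g>0$.

For wave equations with polynomial nonlinearities, invariant Gibbs dynamics
are known on surfaces \cite{GKOT,ORT} and, in the cubic case, on the
three-dimensional torus \cite{BDNY}; see \cite{To} for ergodicity. The
existing results for singular exponential nonlinearities concern
\emph{massive} models on the \emph{flat torus without insertions}. Their
parameter $\beta$ is related to ours by $\beta^2=2\pi\g^2$. Oh, Robert, and
Wang \cite{ORW} treated the nonlinearity $e^{\g u}$ for
$\g^2<\frac{16-8\sqrt3}5\approx0.43$ by Strichartz estimates. Forlano and
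Zine \cite{FZ} reached $\g^2<\frac35$, and also obtained the first results
for the hyperbolic sinh-Gordon model. Their idea is to leave the $L^2$-based
framework and to integrate the explicit wave kernel directly against the
Gaussian multiplicative chaos (GMC), which is a positive measure. This idea
is our starting point.

Three difficulties are specific to \eqref{eq}. First, each puncture
multiplies the nonlinearity by a factor of size $d(x,x_\ell)^{-\g\al_\ell}$,
which is singular along a whole timelike line. On the sphere and the torus
such singularities are forced by \eqref{seiberg}, and $\g\al_\ell$ may be
arbitrarily close to the scaling critical value $2$. Second, on a curved
surface the wave kernel may change sign and develop caustics, so that it
resembles the flat kernel only for short times. Third, there is no mass term,
and so the action is not uniformly convex.

\subsection{Setup and main results}
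Let $G$ be the mean-zero Green function of $-\Delta$, and let $X$ be the
Gaussian free field with covariance $2\pi G$. Completing the square in
\eqref{formal} shifts $X$ by the mean-zero function
\[
\eta=2\pi GJ=-\sum_{\ell}\al_\ell\log d(\cdot,x_\ell)
+\text{a continuous function}.
\]
As in \cite{ORTW}, we regularize with the heat semigroup. For $N\ge1$, set
\[
P_N=e^{N^{-2}\Delta},\qquad M_N(u)=N^{-\g^2/2}e^{\g P_Nu},
\]
and define a probability measure $\rho_N$ by
\begin{equation}\label{rhoN}
\int F\,d\rho_N=\frac1{Z_N}\int_\R e^{sc}\,\E\Big[F(X+\eta+c)
\exp\Big(-\nu e^{\g c}\int_\Sigma M_N(X+\eta)\,dx\Big)\Big]dc .
\end{equation}
These measures converge in total variation (Lemma \ref{lem:gibbs}). The limit
$\rho$ is the normalized LCFT measure of \cite{DKRV,DRV,GRV,ORTW}, up to a
constant factor in $\nu$. Let $\mu_0$ be the law of spatial white noise with
covariance $2\pi\,\mathrm{Id}$. Fix a small $\eps>0$. The Gibbs measures are
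\[
\vec\rho_N=\rho_N\otimes\mu_0,\qquad \vec\rho=\rho\otimes\mu_0
\qquad\text{on}\quad \HH=H^{-\eps}(\Sigma)\times H^{-1-\eps}(\Sigma).
\]

Write $\mathcal L=\dt^2+\kk\dt-\Delta$ and $\vec u=(u,\dt u)$. The truncated
dynamics is
\begin{equation}\label{eqN}
\mathcal Lu_N+2\pi\nu\g P_NM_N(u_N)=2\pi J+\sqrt{4\pi\kk}\,\xi,
\qquad \vec u_N(0)=(u_0,u_1).
\end{equation}
Let $u^\lin$ be the solution of the linear equation obtained by setting
$\nu=0$. For a measure $\mm$ on $\R_+\times\Sigma$, define
\[
\II\mm(t)=\int_{[0,t]}(\DD,\dt\DD)(t-t')\,\mm(dt',\cdot),\qquad
\DD(t)=e^{-\kk t/2}\,
\frac{\sin\big(t\sqrt{-\Delta-\kk^2/4}\big)}{\sqrt{-\Delta-\kk^2/4}} .
\]

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq} is a random element $\vec u$ of
$C(\R_+;\HH)$ with the following two properties.
\begin{itemize}
\item The measures $M_N(u)\,dt\,dx$ converge vaguely, in probability, to a
Radon measure $M(u)$ on $[0,\infty)\times\Sigma$ which charges no time slice
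$\{t\}\times\Sigma$.
\item Almost surely, $\vec u=\vec u^{\,\lin}-2\pi\nu\g\,\II M(u)$.
\end{itemize}
\end{definition}

The definition imposes no adaptedness, no stationarity, and no auxiliary
regularity on $u-u^\lin$. Put $\al_*=\max(0,\al_1,\dots,\al_L)$. Throughout
the paper, we assume \eqref{seiberg} and
\begin{equation}\label{range}
0<\g<\sqrt6-\sqrt2\quad(\text{that is, }Q>\sqrt6),
\qquad\qquad \al_*<Q-\sqrt2 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{seiberg} and \eqref{range}, and let $\kk\ge0$ and $\nu>0$. Let
$(u_0,u_1)$ be independent of $\xi$, with a law that is absolutely continuous
with respect to $\vec\rho$.

\smallskip\noindent\textup{(i)} Equation \eqref{eq} has a global solution
$\vec u$, which is a measurable and adapted function of the data and the
noise. Every solution with the same data and noise equals $\vec u$ almost
surely.

\smallskip\noindent\textup{(ii)} The solutions $\vec u_N$ of \eqref{eqN}
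converge to $\vec u$ in probability in $C([0,T];\HH)$, for every $T>0$.

\smallskip\noindent\textup{(iii)} If $(u_0,u_1)$ has law $\vec\rho$, then so
does $\vec u(t)$ for every $t\ge0$.
\end{theorem}

For $\kk=0$, this gives a deterministic Hamiltonian evolution preserving
$\vec\rho$. For $\kk>0$, the next result recovers the LCFT measure as the
long-time limit of the dynamics.

\begin{theorem}\label{thm:mix}
Assume in addition that $\kk>0$. There exist $C,\lambda>0$ such that the
solution with initial law $\vec\rho$ satisfies
\begin{equation}\label{mix}
\big|\operatorname{Cov}\big(F_1(\vec u(t)),F_0(\vec u(0))\big)\big|
\le Ce^{-\lambda t}\|F_1\|_{L^2(\vec\rho)}\|F_0\|_{L^2(\vec\rho)}
\end{equation}
for all $F_0,F_1\in L^2(\vec\rho)$ and $t\ge0$. For every initial law as in
Theorem \ref{thm:main}, the law of $\vec u(t)$ converges to $\vec\rho$ in
total variation. The convergence is exponential if the initial density
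belongs to $L^2(\vec\rho)$.
\end{theorem}

The first condition in \eqref{range} reads $\g^2<8-4\sqrt3\approx1.07$, to be
compared with $\g^2<0.6$ for the massive model in \cite{FZ}. The second
condition follows from the first when all weights are at most $\g$. This
covers surfaces of genus at least two without insertions, and the torus with
one insertion of weight $\g$. On the sphere, three punctures suffice when
$Q>3\sqrt2$. Heavy insertions $\al_\ell=a_\ell/\g$ are covered for small $\g$
whenever $a_\ell<2$ and $\sum_\ell a_\ell>2\chi(\Sigma)$.

\subsection{Overview of the proofs}
We use a first order expansion, as in \cite{DPD,ORW,ORTW}. Write
\begin{equation}\label{ulin}
u^\lin=\Psi+\eta+c(t),
\end{equation}
where $c(t)$ is the spatial mean of $u^\lin(t)$, and set
\begin{equation}\label{ThetaN}
\Theta_N=M_N(\Psi+\eta),\qquad \Theta=\lim_{N\to\infty}\Theta_N,\qquad
b(t)=2\pi\nu\g^2e^{\g c(t)} .
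\end{equation}
Let $K$ be the retarded kernel of $\mathcal L$. In terms of the measure
$\mm=2\pi\nu\g^2M(u)$, the problem becomes
\begin{equation}\label{fix}
u=u^\lin-\g^{-1}K\mm,\qquad \mm=b\,e^{-K\mm}\,\Theta .
\end{equation}

\medskip\noindent
{\it $\bullet$ An $L^p(\Theta)$-framework.}
Up to a deterministic time $t_0$, the kernel $K$ is nonnegative. Hence
$e^{-K\mm}\le1$; this sign structure was observed on the torus in \cite{ORW}.
Following \cite{FZ}, we estimate $K$ against the positive measure $\Theta$ in
physical space. In \cite{FZ}, fractional derivatives of the kernel and sixth
moments of the chaos are used to place the remainder in $L^\infty$. We note
instead that \eqref{fix} involves $K\mm$ only $\Theta$-almost everywhere. It
therefore suffices to control the operator $f\mapsto K(f\Theta)$ on
$L^p(\Theta)$, which requires no derivative of $K$. H\"older's inequality, as
in the classical bound of Hille and Tamarkin \cite{HT}, reduces this to
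localized versions of
\begin{equation}\label{Yintro}
\int\Big(\int K(z,z')^{p'}\,\Theta(dz')\Big)^{p-1}\Theta(dz),
\qquad p'=\tfrac p{p-1}.
\end{equation}
The light cone singularity of $K^{p'}$ is integrable as soon as $p>2$.

\medskip\noindent
{\it $\bullet$ The GMC on light cones.}
In the expectation of \eqref{Yintro}, the outer chaos is removed by a
Cameron--Martin shift. We foliate the inner domain by backward light cones.
On each cone, Kahane's inequality reduces the problem to a two-dimensional
GMC, once the time variable is dropped from the covariance as in \cite{FZ}.
The best exponent is $p=\sqrt6/\g$, and it leads to the condition $Q>\sqrt6$.
Near the punctures a lower moment, of order $\sqrt2/\g$, is needed. We combine
the two exponents by factoring out a local average of the field.

\medskip\noindent
{\it $\bullet$ The global argument.}
Since $t_0$ does not depend on the data, we can restart the equation at the
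times $kt_0$, where the solution again has law $\vec\rho$. This simple form
of Bourgain's invariant measure argument \cite{Bo} avoids caustics
altogether. For Theorem \ref{thm:mix}, we apply the dimension-free estimate
of Cao, Lu, and Wang \cite{CLW} to Galerkin approximations. The uniform
spectral gap that it requires comes from a stability theorem of E.~Milman
\cite{Mi} for log-concave measures.

\begin{remark}
We do not reach the whole range $\g<2$, $\al_*<Q$, in which the measure
exists. The full strength of \eqref{range} is used only in Proposition
\ref{prop:main}. Heuristically, $\sqrt6$ and $\sqrt2$ are the maximal
thicknesses of a log-correlated field in dimensions three and one, and the
potential $\Theta$ is scaling critical at points of thickness $Q$. We make no
claim of ill-posedness outside \eqref{range}.
\end{remark}

Section \ref{sec:prelim} collects facts on the heat and wave kernels.
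Section \ref{sec:det} contains the deterministic analysis of \eqref{fix}, and
Section \ref{sec:sto} the probabilistic estimates. The theorems are proved in
Section \ref{sec:wp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Implicit constants may depend on $\Sigma$ and on the parameters of
\eqref{eq}. Unless stated otherwise, they do not depend on truncations or
scales. We write $V$ for the volume of $\Sigma$ and
$\bar u=V^{-1}\langle u,1\rangle$. Let $(\varphi_n)_{n\ge0}$ be an
orthonormal basis with $-\Delta\varphi_n=\lambda_n^2\varphi_n$ and
$0=\lambda_0<\lambda_1\le\cdots$. A number is dyadic if it lies in
$2^{\mathbb Z}$. For a centered Gaussian variable $Y$, we write
$\wick{e^{\g Y}}=e^{\g Y-\frac{\g^2}2\E Y^2}$. Nonnegative functions are
identified with measures. Finally, set
\[
d_*(x)=\min_\ell d(x,x_\ell),\qquad W=d_*^{-\g\al_*}.
\]
By \eqref{range}, we have $\g<\sqrt2$ and $\al_*<Q-\g$. Thus
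\begin{equation}\label{L2range}
\g^2<2,\qquad \g\al_*<2,\qquad \g^2+2\g\al_*<4 .
\end{equation}

\subsection{The heat kernel}
We use the following standard facts. The function $2\pi G(x,y)+\log d(x,y)$
is continuous. The heat kernel is positive and satisfies
\begin{equation}\label{heat}
p_{r^2}(x,y)\les r^{-2}e^{-d(x,y)^2/(Cr^2)},\qquad
p_{r^2}(x,x)=(4\pi r^2)^{-1}+O(1),\qquad 0<r\le2 .
\end{equation}

\begin{lemma}\label{lem:heat}
Uniformly in $0<r\le2$, $\tau\ge0$, $N\ge1$, and $x,y\in\Sigma$, we have
\begin{gather}
e^{r^2\Delta}\big[\log(\tau+d(\cdot,y))\big](x)
=\log(\tau+d(x,y)+r)+O(1),\label{heatlog}\\
e^{r^2\Delta}W\les W,\qquad e^{\g P_N\eta}\les W .\label{heatW}
\end{gather}
Moreover,
\begin{equation}\label{energy}
\iint_{\Sigma^2}d(x,y)^{-\g^2}W(x)W(y)\,dx\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
\Big|\log\frac{\tau+d(x',y)}{\tau+d(x,y)+r}\Big|
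\le\log\Big(1+\frac{d(x,x')}r\Big)+\log\Big(1+\frac r{d(x',y)}\Big).
\]
By \eqref{heat}, both terms have bounded integral against
$p_{r^2}(x,x')dx'$. This gives \eqref{heatlog}.

For the first bound in \eqref{heatW}, it suffices to treat
$w=d(\cdot,x_\ell)^{-\g\al_*}$. Let $\delta=d(x,x_\ell)$. Outside
$B(x_\ell,\delta/2)$ we have $w\les w(x)$. On this ball we have
$p_{r^2}(x,\cdot)\les\delta^{-2}$, and the integral of $w$ is
$O(\delta^2w(x))$. The second bound follows from Jensen's inequality:
$e^{\g P_N\eta}\le P_Ne^{\g\eta}\les P_NW$.

Each singularity in \eqref{energy} is integrable by \eqref{L2range}. They
meet only at $x=y=x_\ell$, where their total degree is
$\g^2+2\g\al_*<4$.
\end{proof}

\subsection{The wave kernel}

\begin{lemma}\label{lem:had}
There is a dyadic $t_0\le\frac14$, smaller than a tenth of the injectivity
radius, such that for $0<t\le t_0$ the operator $\DD(t)$ has the kernel
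\[
\DD(t,x,y)=\frac{a(t,x,y)}{2\pi}\,
\frac{\mathbf 1_{\{d(x,y)<t\}}}{\sqrt{t^2-d(x,y)^2}},
\]
where $a$ is continuous on $\{d(x,y)<t\}$ and $|a-1|\le Ct\le\frac12$.
\end{lemma}

\begin{proof}
We apply Hadamard's parametrix construction to $\dt^2-\Delta-\kk^2/4$; see
\cite[Section 17.4]{Ho} or \cite[Sections 2.4--2.5]{BGP}. It states that, for
small $t>0$ and a large integer $n$,
\[
e^{\kk t/2}\DD(t,x,y)=\sum_{k=0}^na_k(x,y)
\big(t^2-d(x,y)^2\big)_+^{k-\frac12}+r_n(t,x,y).
\]
Here the $a_k$ are smooth near the diagonal, $a_0(x,x)=\frac1{2\pi}$, and
$r_n$ is bounded and continuous. By finite speed of propagation, $r_n=0$ for
$d(x,y)\ge t$. The claim follows after factoring out $(t^2-d^2)^{-1/2}$,
because $d\le t$ and $\sqrt{t^2-d^2}\le t$ in the cone.
\end{proof}

Set $\ZZ=[0,t_0]\times\Sigma$. For $z=(t,x)$ and $z'=(t',x')$ in $\ZZ$, let
\[
K(z,z')=\mathbf 1_{\{t>t'\}}\DD(t-t',x,x').
\]
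This kernel is nonnegative and lower semicontinuous. For a kernel $T\ge0$ and
a measure $\mm\ge0$, we write $T\mm(z)=\int T(z,z')\mm(dz')\in[0,\infty]$.
Let $\MM$ be the set of finite nonnegative Borel measures on $\ZZ$ that
charge no time slice.

\begin{lemma}\label{lem:lin}
If $\mm\in\MM$, then $\II\mm\in C([0,t_0];\HH)$, and its first component is
$K\mm$. If $\mm_N\in\MM$ converges weakly to $\mm\in\MM$, then
$P_N\II\mm_N\to\II\mm$ in $C([0,t_0];\HH)$.
\end{lemma}

\begin{proof}
The first component is identified by Fubini's theorem. Dirac masses are
bounded in $H^{-1-\eps/2}$. Hence the norm of $\II\mm(t)$ in
$H^{-\eps/2}\times H^{-1-\eps/2}$ is $O(\mm(\ZZ))$, and it suffices to argue
for each eigenmode. The coefficients have the form
$\int\mathbf 1_{\{t'\le t\}}f(t-t',x')\,\mm(dz')$ with $f$ continuous. This
expression is jointly continuous in $(t,\mm)$, for the weak topology, at
every pair such that $\mm(\{t\}\times\Sigma)=0$. Both claims follow.
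\end{proof}

\section{Analytic estimates}\label{sec:det}

In this section, we fix $\Theta\in\MM$, a continuous function $b\ge0$ on
$\ZZ$, and $1<p<\infty$.

\subsection{Kernel estimates}
For dyadic $R\le t_0$, set
\[
K_R(z,z')=K(z,z')\mathbf 1_{\{R/2<t-t'<R\}},\qquad
\KK_Rf(z)=\int K_R(z,z')f(z')\,\Theta(dz').
\]
Since $\Theta\in\MM$, we have $K(f\Theta)=\sum_R\KK_Rf$ for $f\ge0$. We write
$\|\KK_R\|$ for the operator norm on $L^p(\Theta)$.

We localize to cells adapted to the distance from the punctures. For dyadic
$\vr$ with $R\le\vr\le1+\operatorname{diam}\Sigma$, let $\mathcal E(R,\vr)$
be the family of nonempty sets of the form
\[
E=\big\{(t,x)\in\ZZ:\ |t-i\vr|<\vr,\ \ d(x,x_\ell)<2\vr,\ \
R+d_*(x)>\vr/2\big\},
\]
where $i\in\mathbb Z$ and $1\le\ell\le L$. These cells are relatively open,
there are $O(\vr^{-1})$ of them, and $\vr/2<R+d_*<3\vr$ on each of them. The
family $\mathcal E(R)=\bigcup_\vr\mathcal E(R,\vr)$ covers $\ZZ$: given $x$,
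take its nearest puncture and choose $\vr\le R+d_*(x)<2\vr$. Put
\begin{gather}
E^*=\{z'\in\ZZ: K_R(z,z')>0\text{ for some }z\in E\},\notag\\
Y_{R,E}(\Theta)=\int_E\Big(\int K_R(z,z')^{p'}\,\Theta(dz')\Big)^{p-1}
\Theta(dz).\label{Y}
\end{gather}

\begin{lemma}\label{lem:HT}
We have $\|\KK_R\|^p\les\max_{E\in\mathcal E(R)}Y_{R,E}(\Theta)$. Moreover,
$Y_{R,E}$ is lower semicontinuous under weak convergence of measures.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[
\int_E|\KK_Rf|^pd\Theta\le Y_{R,E}(\Theta)\int_{E^*}|f|^pd\Theta .
\]
If $K_R(z,z')>0$, then $d(x,x')<t-t'<R$. Hence every $z'\in E^*$ satisfies
$|t'-i\vr|<2\vr$ and $\vr/4<R+d_*(x')<6\vr$. So the sets $E^*$ have bounded
overlap, and the first claim follows by summing over $E$.

The functions $K_R$ and $\mathbf 1_E$ are increasing limits of nonnegative
continuous functions. Therefore $Y_{R,E}$ is a supremum of weakly continuous
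functionals.
\end{proof}

\subsection{The fixed point problem and its stability}

\begin{proposition}\label{prop:fix}
Suppose that
\begin{equation}\label{H1}
\sum_R\|\KK_R\|<\infty .
\end{equation}
Then there is exactly one nonnegative measure $\mm$ on $\ZZ$ such that
$\mm=be^{-K\mm}\Theta$.
\end{proposition}

\begin{proof}
Let $\KK=\sum_R\KK_R$. If $\mm$ is a solution, then $h=K\mm$ satisfies
$0\le h\le\|b\|_\infty\KK1$. Hence $h\in L^p(\Theta)$ and $h=\KK(be^{-h})$.
Conversely, a nonnegative fixed point $h\in L^p(\Theta)$ gives the solution
$be^{-h}\Theta$.

Equip $L^p(\Theta)$ with the norm
$\|h\|_{(\Lambda)}=\|e^{-\Lambda t}h\|_{L^p(\Theta)}$. Recall that $K_R\ge0$,
and that $K_R=0$ unless $t-t'>R/2$. For $h_1,h_2\ge0$, we therefore have
\[
\big\|\KK(be^{-h_1})-\KK(be^{-h_2})\big\|_{(\Lambda)}
\le\|b\|_\infty\Big(\sum_Re^{-\Lambda R/2}\|\KK_R\|\Big)
\|h_1-h_2\|_{(\Lambda)} .
\]
By \eqref{H1}, the sum tends to zero as $\Lambda\to\infty$. For large
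$\Lambda$, the map $h\mapsto\KK(be^{-h})$ is thus a contraction on the closed
cone $\{h\ge0\}$.
\end{proof}

The space $L^p(\Theta)$ changes when $\Theta$ is regularized, so we prove
stability by a weak convergence argument. Fix continuous kernels
$0\le K^{(n)}\uparrow K$, and put $T_n=K-K^{(n)}$. Given continuous functions
$\Theta_N\ge0$, define
\[
e_{N,n}=\int_\ZZ\Theta_N\,\big(P_N^2T_n\Theta_N+P_NT_n\Theta\big)\,dz .
\]

\begin{proposition}\label{prop:stab}
Suppose that, along some sequence $N\to\infty$,
\begin{equation}\label{H2}
\Theta_N\to\Theta\ \text{weakly},\qquad
\lim_{n\to\infty}\limsup_{N\to\infty}e_{N,n}=0 .
\end{equation}
Let $0\le\mm\le b\Theta$, and let $h_N$ be given in one of the following
ways:

\smallskip\noindent\textup{(a)} $h_N=P_N^2K\mm_N$, where
$0\le\mm_N\le b\Theta_N$ and $\mm_N\to\mm$ weakly;

\smallskip\noindent\textup{(b)} $h_N=P_NK\mm$.

\smallskip\noindent
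Then $be^{-h_N}\Theta_N\to be^{-K\mm}\Theta$ weakly along this sequence.
\end{proposition}

\begin{proof}
Define $h_N^{(n)}$ in the same way as $h_N$, with $K^{(n)}$ in place of $K$.
Since $K^{(n)}$ is continuous, $h_N^{(n)}\to K^{(n)}\mm$ uniformly on $\ZZ$.
Hence
\[
be^{-h_N^{(n)}}\Theta_N\to be^{-K^{(n)}\mm}\Theta
\qquad\text{weakly as }N\to\infty .
\]
The right-hand side tends to $be^{-K\mm}\Theta$ as $n\to\infty$, by dominated
convergence. Finally, $0\le h_N^{(n)}\le h_N$, so that
\[
\int\big|e^{-h_N}-e^{-h_N^{(n)}}\big|\Theta_N\,dz
\le\int\big(h_N-h_N^{(n)}\big)\Theta_N\,dz\le\|b\|_\infty e_{N,n}.
\]
We conclude by \eqref{H2}.
\end{proof}

\section{Stochastic objects}\label{sec:sto}

Let $\vec\mu=\operatorname{Law}(X+\eta+c)\otimes\mu_0$, where $c$ is a
standard Gaussian variable independent of $X$. In this section, the initial
data have law $\vec\mu$ and are independent of $\xi$.

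\subsection{The stochastic convolution}
Since $-\Delta\eta=2\pi(J-s/V)$, the field $\Psi$ in \eqref{ulin} equals
$\sum_{n\ge1}\psi_n(t)\varphi_n$, where
\[
\psi_n''+\kk\psi_n'+\lambda_n^2\psi_n=\sqrt{4\pi\kk}\,\dot B_n
\]
with independent Brownian motions $B_n$. The law
$\mathcal N(0,2\pi\lambda_n^{-2})\otimes\mathcal N(0,2\pi)$ of
$(\psi_n(0),\psi_n'(0))$ is invariant for this equation. Thus $\Psi$ is a
stationary centered Gaussian process, and $\Psi(t)$ has the law of $X$. As
usual, $\vec u^{\,\lin}\in C(\R_+;\HH)$ almost surely. In particular, $c(t)$
and $\Psi_N=P_N\Psi$ are continuous.

On the flat torus, the following estimate is due to Zine \cite{Zi}. Here it
is a consequence of Lemma~\ref{lem:had}.

\begin{lemma}\label{lem:cov}
Uniformly in $N,N'\ge1$ and $z,z'\in\ZZ$,
\[
\E\big[\Psi_N(z)\Psi_{N'}(z')\big]
=-\log\big(|t-t'|+d(x,x')+N^{-1}+N'^{-1}\big)+O(1).
\]
\end{lemma}

\begin{proof}
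Write $\DD(\tau)\varphi_n=D_n(\tau)\varphi_n$. We have
$\E[\psi_n(t)\psi_n(t')]=2\pi\lambda_n^{-2}r_n(|t-t'|)$, where $r_n$ solves
the homogeneous equation with $r_n(0)=1$ and $r_n'(0)=0$. The function $r_n'$
solves the same equation with data $(0,-\lambda_n^2)$, so
$r_n'=-\lambda_n^2D_n$. The covariance kernel of $\Psi$ at time lag
$\tau\le t_0$ is therefore
\[
\Gamma(\tau,x,y)=2\pi G(x,y)
-2\pi\int_0^\tau\Big(\DD(\tau',x,y)-\frac{D_0(\tau')}V\Big)d\tau' .
\]
Let $d=d(x,y)$. The integral of $\DD$ vanishes if $\tau\le d$. If $\tau>d$,
Lemma \ref{lem:had} gives
\[
2\pi\int_0^\tau\DD(\tau',x,y)\,d\tau'
=\int_d^\tau\frac{1+O(\tau')}{\sqrt{\tau'^2-d^2}}\,d\tau'
=\log\frac\tau d+O(1).
\]
Hence $\Gamma=-\log(\tau+d)+O(1)$. Now apply \eqref{heatlog} with
$r^2=N^{-2}+N'^{-2}$.
\end{proof}

\subsection{The Gaussian multiplicative chaos}
We recall three classical results.

\smallskip\noindent
{\it The Cameron--Martin formula.} If $(g,Y)$ is jointly centered Gaussian,
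with $g$ scalar, then
$\E[e^gF(Y)]=\E[e^g]\,\E\big[F(Y+\E[gY])\big]$ for $F\ge0$.

\smallskip\noindent
{\it Kahane's inequality} \cite{Ka}. Let $Y,Y'$ be continuous centered
Gaussian fields of bounded variance, such that the covariance of $Y$ is
pointwise at most that of $Y'$. Let $\sigma$ be a finite measure, and let $F$
be convex on $[0,\infty)$ with polynomial growth. Then
$\E F(\int\wick{e^{\g Y}}d\sigma)\le\E F(\int\wick{e^{\g Y'}}d\sigma)$.

\smallskip\noindent
{\it Moments of planar GMC} \cite{Ka}, \cite[Section 3]{RV}. There are
continuous Gaussian fields $Y_\delta$, $0<\delta<1$, on the unit disc
$\mathbb D\subset\R^2$, with covariance $-\log(|y-y'|+\delta)+O(1)$, such
that $\sup_\delta\E(\int_{\mathbb D}\wick{e^{\g Y_\delta}}dy)^m<\infty$ for
every real $m<4/\g^2$. (Take the martingale approximations of a subcritical
GMC.)

\begin{lemma}\label{lem:disc}
Let $r\le4t_0$ and $A\ge0$. Let $Y$ be a continuous centered Gaussian field
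of bounded variance on a Borel subset $D$ of a ball of radius $r$ in
$\Sigma$, with
\[
\E[Y(y)Y(y')]\le\log\frac r{d(y,y')}+A .
\]
Then, for $1\le m<4/\g^2$,
\[
\Big\|\int_D\wick{e^{\g Y}}dy\Big\|_{L^m(\Omega)}
\les r^2e^{\g^2(m-1)A/2}.
\]
If $D$ is the whole ball, each negative moment of this integral is bounded in
terms of its order, $r$, and $A$.
\end{lemma}

\begin{proof}
In rescaled normal coordinates, $D$ is a subset of $\mathbb D$, and the
volume is comparable to $r^2$ times Lebesgue measure. Since $Y$ has bounded
variance, its covariance is dominated by that of $Y_\delta+g$ for small
$\delta$. Here $g$ is an independent Gaussian variable of variance $A+C$. We
apply Kahane's inequality with $F(x)=x^m$, and use
$\|\wick{e^{\g g}}\|_{L^m}=e^{\g^2(m-1)(A+C)/2}$. For negative moments, we
take $F(x)=(x+\delta')^{-k}$ and let $\delta'\downarrow0$.
\end{proof}

The next lemma is standard in the $L^2$-regime \eqref{L2range}; compare
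\cite{ORTW}. We include the short proof.

\begin{lemma}\label{lem:gibbs}
\textup{(i)} The measures $\Theta_N$ in \eqref{ThetaN} converge weakly on
$\ZZ$, in probability, to a random measure $\Theta\in\MM$.

\smallskip\noindent\textup{(ii)} The measures $\vec\rho_N$ converge in total
variation to a probability measure $\vec\rho$, which is equivalent to
$\vec\mu$.
\end{lemma}

\begin{proof}
The variance of $P_NX(x)$ is
$\sigma_N(x)=2\pi\int_{2N^{-2}}^\infty(p_\tau(x,x)-V^{-1})d\tau$. By
\eqref{heat}, $\sigma_N-\log N$ converges uniformly. Hence
\begin{equation}\label{wN}
M_N(X+\eta)=w_N\wick{e^{\g P_NX}},\qquad
\Theta_N=w_N\wick{e^{\g\Psi_N}},\qquad w_N\les W,
\end{equation}
by \eqref{heatW}. The deterministic functions $w_N$ converge to a positive
limit, locally uniformly away from the punctures. The two-point function
$\E[M_N(X+\eta)(x)M_{N'}(X+\eta)(y)]$ therefore converges almost everywhere
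as $N,N'\to\infty$. It is dominated by a multiple of the integrand in
\eqref{energy}. So $\int fM_N(X+\eta)dx$ is Cauchy in $L^2(\Omega)$ for every
$f\in C(\Sigma)$, with norm $O(\|f\|_\infty)$.

Since $\Psi(t)$ has the law of $X$, integration in time gives the convergence
of $\Theta_N$. It also gives $\E[\Theta(I\times\Sigma)^2]\les|I|^2$ for
relatively open intervals $I$. Covering $[0,t_0]$ by $O(k)$ intervals of
length $1/k$, we obtain $\E[\sup_t\Theta(\{t\}\times\Sigma)^2]\les1/k$ for
every $k$. This proves (i).

Let $m_N=\int M_N(X+\eta)dx$. Apply Lemma \ref{lem:disc} on a ball away from
the punctures. It shows that every negative moment of $m_N$ is bounded
uniformly in $N$. So $m_\infty=\lim m_N$ is positive almost surely, and
$m_N^{-s/\g}$ is uniformly integrable. Since $s>0$,
\[
Z_N=\g^{-1}\Gamma(s/\g)\,\E\big[(\nu m_N)^{-s/\g}\big]\longrightarrow
\int_\R e^{sc}\,\E\big[e^{-\nu e^{\g c}m_\infty}\big]dc\in(0,\infty),
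\]
where $\Gamma(\cdot)$ is Euler's function. Scheff\'e's lemma now gives (ii).
\end{proof}

\begin{lemma}\label{lem:H2}
Every sequence $N\to\infty$ has a deterministic subsequence along which
\eqref{H2} holds almost surely.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cov}, \eqref{wN}, and \eqref{heatW}, we have
\[
\E\big[(P_N^j\Theta_N)(z)\,\Theta_{N'}(z')\big]
\les|t-t'|^{-\g^2}W(x)W(x'),\qquad j=0,1,2 .
\]
Put $e_n=2\iint T_n\,d\Theta\,d\Theta$. The operator $P_N$ is symmetric and
$T_n$ is lower semicontinuous. Using Fatou's lemma for the terms that contain
$\Theta$, we get
\begin{equation}\label{en}
\sup_N\E e_{N,n}+\E e_n
\les\iint T_n(z,z')|t-t'|^{-\g^2}W(x)W(x')\,dz\,dz' .
\end{equation}
Lemma \ref{lem:had} gives
$\int_0^{t_0}\DD(\tau,x,x')\tau^{-\g^2}d\tau\les d(x,x')^{-\g^2}$. By
\eqref{energy}, the integral in \eqref{en} is thus finite with $K$ in place
of $T_n$. By dominated convergence, the right-hand side of \eqref{en} tends
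to zero. In particular, $e_n\downarrow0$ almost surely.

For $n'>n$, the kernel $T_n-T_{n'}$ is continuous. Hence
$e_{N,n}-e_{N,n'}\to e_n-e_{n'}$ in probability as $N\to\infty$. Letting
$n'\to\infty$ and using \eqref{en}, we see that $e_{N,n}\to e_n$ in
probability for each $n$. A diagonal extraction finishes the proof.
\end{proof}

\subsection{The Gaussian multiplicative chaos on light cones}
We now prove the main estimate. Set
\[
p=\frac{\sqrt6}\g,\qquad q=\frac{\sqrt2}\g,\qquad
\theta=\min\big(Q-\sqrt6,\ Q-\sqrt2-\al_*\big).
\]
By \eqref{range}, we have $\theta>0$, $p>2$, $1<q<p$, and $p<4/\g^2$.

\begin{proposition}\label{prop:main}
For every $E\in\mathcal E(R,\vr)$,
\begin{equation}\label{mainest}
\E\big[Y_{R,E}(\Theta)^{q/p}\big]
\les\vr^{\sqrt2(Q-\al_*)-1}\Big(\frac R\vr\Big)^{\sqrt2(Q-\sqrt6)} .
\end{equation}
Consequently, \eqref{H1} holds almost surely.
\end{proposition}

\begin{proof}
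By Lemma \ref{lem:HT} and Fatou's lemma, it suffices to prove
\eqref{mainest} for $\Theta_N$, uniformly in $N\ge1/R$.

\medskip\noindent
{\bf $\bullet$ Step 1: removing a local average.}
Fix $z_E\in E$, and set
\[
g=\Psi_{\max(1,1/\vr)}(z_E),\qquad \Phi=\Psi_N-g .
\]
The set $E\cup E^*$ has diameter $O(\vr)$. For $z,z'$ in this set, Lemma
\ref{lem:cov} shows that $\E[g^2]$ and $\E[g\Psi_N(z)]$ both equal
$\log(1/\vr)+O(1)$. Hence
\begin{equation}\label{covPhi}
\E[g\Phi(z)]=O(1),\qquad
\E[\Phi(z)\Phi(z')]=\log\frac\vr{|t-t'|+d(x,x')+N^{-1}}+O(1).
\end{equation}
In particular, $\E[\Phi(z)^2]=\log(N\vr)+O(1)$. Together with \eqref{heatW},
this gives
\[
\Theta_N\les\vr^{\g^2/2}e^{\g g}\,\widetilde\Theta\quad\text{on }E\cup E^*,
\qquad\text{where }\widetilde\Theta=W\wick{e^{\g\Phi}} .
\]
The functional $Y_{R,E}$ is increasing and homogeneous of degree $p$. Write
$\widetilde Y=Y_{R,E}(\widetilde\Theta)$, and recall that $q\g=\sqrt2$. By
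\eqref{covPhi}, the Cameron--Martin shift associated with $e^{\sqrt2g}$
changes $\Phi$ by $O(1)$. Moreover, $\E[e^{\sqrt2g}]\les\vr^{-1}$. Using also
Jensen's inequality, we obtain
\begin{equation}\label{step1}
\E\big[Y_{R,E}(\Theta_N)^{q/p}\big]
\les\vr^{q\g^2/2}\,\E\big[e^{\sqrt2g}\,\widetilde Y^{q/p}\big]
\les\vr^{q\g^2/2-1}\big(\E\widetilde Y\big)^{q/p}.
\end{equation}

\medskip\noindent
{\bf $\bullet$ Step 2: the outer integral.}
Let $m=p-1$, so that $1<m<4/\g^2$. For $z\in E$, put
\[
I(z)=\int K_R(z,z')^{p'}\,\widetilde\Theta(z')\,dz' .
\]
If $K_R(z,z')>0$, then $t-t'>R/2$, and so
$\E[\Phi(z)\Phi(z')]\le\log(\vr/R)+C$. The Cameron--Martin shift associated
with $\wick{e^{\g\Phi(z)}}$ therefore increases $I(z)$ by a factor of at most
$C(\vr/R)^{\g^2}$. Since $\int_EW\,dz\les\vr^{3-\g\al_*}$, it follows that
\begin{equation}\label{step2}
\E\widetilde Y\les\vr^{3-\g\al_*}\Big(\frac\vr R\Big)^{\g^2m}
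\sup_{z\in E}\E\big[I(z)^m\big].
\end{equation}

\medskip\noindent
{\bf $\bullet$ Step 3: the inner integral.}
Fix $z=(t,x)\in E$. We parametrize the past of $z$ by the backward cones
\[
z_\tau(y)=\big(t-\tau-d(x,y),\,y\big),\qquad 0<\tau<R .
\]
This change of variables has Jacobian one. Let $D_\tau\subset B(x,R)$ be the
set of $y$ such that $z_\tau(y)\in\ZZ$ and $K_R(z,z_\tau(y))>0$. For
$y\in D_\tau$ and $(t',y)=z_\tau(y)$, we have
\[
(t-t')^2-d(x,y)^2=\tau\big(t-t'+d(x,y)\big)\ge\tau R/2 .
\]
By Lemma \ref{lem:had},
\begin{equation}\label{cones}
I(z)\les\int_0^R(R\tau)^{-p'/2}\,S_\tau\,d\tau,\qquad
S_\tau=\int_{D_\tau}W(y)\wick{e^{\g\Phi(z_\tau(y))}}dy .
\end{equation}
By \eqref{covPhi}, the field $\Phi\circ z_\tau$ has covariance at most
$\log(\vr/d(y,y'))+C$. Let $D$ be a Borel subset of $D_\tau$ contained in a
ball of radius $r\le4R$. Lemma \ref{lem:disc}, with $A=\log(\vr/r)+C$, gives
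\begin{equation}\label{piece}
\Big\|\int_D\wick{e^{\g\Phi(z_\tau(y))}}dy\Big\|_{L^m(\Omega)}
\les r^2\Big(\frac\vr r\Big)^{\g^2(m-1)/2}.
\end{equation}
We claim that
\begin{equation}\label{Stau}
\|S_\tau\|_{L^m(\Omega)}
\les\vr^{-\g\al_*}R^2\Big(\frac\vr R\Big)^{\g^2(m-1)/2}.
\end{equation}

Suppose first that $d_*(x)\ge2R$. Then $W\les\vr^{-\g\al_*}$ on $B(x,R)$, and
\eqref{Stau} follows from \eqref{piece} with $r=R$.

Suppose next that $d_*(x)<2R$. Then $\vr$ is comparable to $R$. Up to a null
set, $D_\tau$ is covered by the sets $\{r/2\le d_*<r\}\cap B(x_\ell,r)$, with
$r\le4R$ dyadic and $1\le\ell\le L$. By \eqref{piece},
\[
\|S_\tau\|_{L^m(\Omega)}
\les\sum_{r\le4R}r^{2-\g\al_*}\Big(\frac\vr r\Big)^{\g^2(m-1)/2}.
\]
The exponent of $r$ equals $\g(Q-\al_*-\frac{\g m}2)$. It is larger than
$\g(\sqrt2-\frac{\sqrt6}2)>0$, so the sum is dominated by its largest scale.
This proves \eqref{Stau}.

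Since $p'<2$, Minkowski's inequality in \eqref{cones} now yields
\begin{equation}\label{step3}
\|I(z)\|_{L^m(\Omega)}
\les\vr^{-\g\al_*}R^{3-p'}\Big(\frac\vr R\Big)^{\g^2(m-1)/2}.
\end{equation}

\medskip\noindent
{\bf $\bullet$ Step 4: conclusion.}
We have $(3-p')m=2p-3$ and $m+\frac{m(m-1)}2=\frac{p(p-1)}2$. Hence
\eqref{step2} and \eqref{step3} give
\[
\E\widetilde Y\les\vr^{(2-\g\al_*)p}
\Big(\frac R\vr\Big)^{2p-3-\g^2p(p-1)/2}.
\]
Since $\g Q=2+\g^2/2$ and $\g p=\sqrt6$, the last exponent equals
\[
\g pQ-3-\frac{(\g p)^2}2=\g p\,(Q-\sqrt6).
\]
Inserting this in \eqref{step1} and using $\g q=\sqrt2$, we obtain
\eqref{mainest}.

Finally, we sum \eqref{mainest} over the $O(\vr^{-1})$ cells of
$\mathcal E(R,\vr)$ and over $\vr$:
\[
\E\Big[\max_{E\in\mathcal E(R)}Y_{R,E}(\Theta)^{q/p}\Big]
\les\sum_\vr\vr^{\sqrt2(Q-\sqrt2-\al_*)}
\Big(\frac R\vr\Big)^{\sqrt2(Q-\sqrt6)}
\les R^{\sqrt2\theta}\log\frac1R .
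\]
Since $q>1$, the sum $\sum_R\max_EY_{R,E}(\Theta)^{1/p}$ has finite
expectation. Lemma \ref{lem:HT} then gives \eqref{H1}.
\end{proof}

\section{Well-posedness}\label{sec:wp}

\subsection{The truncated dynamics}\label{sub:trunc}
We will use the following elementary observation several times. Let
$\vec u_j$ and $\vec u$ be measurable functions of the data and the noise.
Suppose that the initial laws $\pi_j$ converge to $\pi$ in total variation,
and that $\vec u_j\to\vec u$ in probability in $C([0,t];\HH)$ when the data
have law $\pi$. Then
\begin{equation}\label{pass}
\E_{\pi_j}\big[F_1(\vec u_j(t))F_0(\vec u_j(0))\big]\longrightarrow
\E_{\pi}\big[F_1(\vec u(t))F_0(\vec u(0))\big]
\qquad\text{for }F_0,F_1\in C_b(\HH).
\end{equation}
In particular, invariance passes to the limit.

\begin{lemma}\label{lem:trunc}
For each $N$ and all data in $\HH$, equation \eqref{eqN} almost surely has a
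unique solution in $C(\R_+;\HH)$. The measure $\vec\rho_N$ is invariant.
\end{lemma}

\begin{proof}
The map $\mathcal F_N(u)=2\pi\nu\g P_NM_N(u)$ from $H^{-\eps}$ to $L^2$ is
Lipschitz on bounded sets. So there is a unique maximal solution. For
$t\le t_0$, the positivity of $K$ and $P_N$ gives $u_N-u^\lin\le0$. Hence
$0\le M_N(u_N)\le M_N(u^\lin)$, and there is no blow-up on $[0,t_0]$. Since
$t_0$ does not depend on the data, the solution is global.

Let $\Pi_n$ be the orthogonal projection onto
$\mathcal V_n=\operatorname{span}(\varphi_0,\dots,\varphi_n)$. For
$y\in\mathcal V_n$, define
\[
U_{N,n}(y)=\frac1{4\pi}\|\nabla y\|_{L^2}^2-s\bar y
+\nu\int_\Sigma M_N(y+\eta)\,dx+\frac{\bar y^2}n .
\]
This function is smooth and uniformly convex. Consider the
finite-dimensional Langevin equation
\begin{equation}\label{gal}
y''+\kk y'+2\pi\nabla U_{N,n}(y)=\sqrt{4\pi\kk}\,\Pi_n\xi,
\qquad (y,y')(0)=\Pi_n(u_0-\eta,u_1),
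\end{equation}
where the gradient is taken in $L^2$. It is classical that \eqref{gal} is
globally well-posed and preserves the measure
$\exp(-U_{N,n}(y)-\frac1{4\pi}\|y'\|_{L^2}^2)\,dy\,dy'$. Set
\[
u_{N,n}=\eta+y+(1-\Pi_n)(u^\lin-\eta).
\]
This dynamics preserves $\vec\rho_{N,n}=\rho_{N,n}\otimes\mu_0$, where
$\rho_{N,n}$ is defined as in \eqref{rhoN} with the density
\[
\exp\Big(sc-\frac{c^2}n-\nu e^{\g c}\int_\Sigma M_N(\Pi_nX+\eta)\,dx\Big).
\]
By Jensen's inequality, this density is at most
$\exp(sc-\nu VN^{-\g^2/2}e^{\g c})$, which is integrable in $c$. Dominated
convergence gives $\vec\rho_{N,n}\to\vec\rho_N$ in total variation as
$n\to\infty$.

Moreover, $u_{N,n}$ solves \eqref{eqN} with $\mathcal F_N(u)$ replaced by
\[
\Pi_n\mathcal F_N\big(\eta+\Pi_n(u-\eta)\big)+\frac{4\pi}{nV}\bar u .
\]
Since $P_N$ is smoothing, these maps converge to $\mathcal F_N$ uniformly on
bounded subsets of $H^{-\eps}$. By Gronwall's inequality,
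$\vec u_{N,n}\to\vec u_N$ almost surely, locally uniformly in time.
Invariance follows from \eqref{pass}.
\end{proof}

\subsection{Well-posedness on a deterministic time interval}

\begin{proposition}\label{prop:loc}
Theorem \ref{thm:main} holds with $\R_+$ replaced by $[0,t_0]$.
\end{proposition}

\begin{proof}
The initial law is absolutely continuous with respect to $\vec\mu$. So the
almost sure statements and the convergences in probability of Section
\ref{sec:sto} remain valid. Let $b$ be as in \eqref{ThetaN}. By Propositions
\ref{prop:main} and \ref{prop:fix}, there is almost surely a unique measure
with $\mm=be^{-K\mm}\Theta$. It belongs to $\MM$, because $\mm\le b\Theta$.
Define
\[
\vec u=\vec u^{\,\lin}-\g^{-1}\II\mm .
\]

\smallskip\noindent
{\bf $\bullet$ Convergence.}
Put $\mm_N=2\pi\nu\g^2M_N(u_N)$. Since $P_N$ commutes with $\DD(t)$, we have
\[
\vec u_N=\vec u^{\,\lin}-\g^{-1}P_N\II\mm_N,\qquad
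\mm_N=be^{-P_N^2K\mm_N}\Theta_N\le b\Theta_N .
\]
Given a sequence $N\to\infty$, pass to the subsequence of Lemma
\ref{lem:H2}, and fix a realization for which \eqref{H1} and \eqref{H2} hold.
The measures $\mm_N$ have bounded mass, and any weak limit point $\mm'$
satisfies $\mm'\le b\Theta$. By Proposition \ref{prop:stab}\,(a), we have
$\mm'=be^{-K\mm'}\Theta$, and so $\mm'=\mm$. Thus $\mm_N\to\mm$, and
$\vec u_N\to\vec u$ by Lemma \ref{lem:lin}. Since the original sequence was
arbitrary, $\vec u_N\to\vec u$ in probability. In particular, $\vec u$ is a
measurable and adapted function of the data and the noise.

\smallskip\noindent
{\bf $\bullet$ Existence.}
We have $2\pi\nu\g^2M_N(u)=be^{-P_NK\mm}\Theta_N$. By Proposition
\ref{prop:stab}\,(b), this converges to $\mm$ along the same subsequences,
and hence in probability. So $\vec u$ is a solution in the sense of
Definition~\ref{def:sol}.

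\smallskip\noindent
{\bf $\bullet$ Uniqueness.}
Let $\vec v$ be another solution, and let $\mm'\in\MM$ be the restriction of
$2\pi\nu\g^2M(v)$ to $\ZZ$. Then $v=u^\lin-\g^{-1}K\mm'$. Choose a sequence
along which, almost surely, \eqref{H2} holds and
\[
be^{-P_NK\mm'}\Theta_N=2\pi\nu\g^2M_N(v)\longrightarrow\mm'
\qquad\text{weakly on }\ZZ .
\]
Since $K\mm'\ge0$, this implies $\mm'\le b\Theta$. Proposition
\ref{prop:stab}\,(b) then gives $\mm'=be^{-K\mm'}\Theta$. Hence $\mm'=\mm$
and $\vec v=\vec u$.

\smallskip\noindent
{\bf $\bullet$ Invariance.}
This follows from \eqref{pass} and Lemmas \ref{lem:gibbs} and
\ref{lem:trunc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\omega_k$ be the path $\tau\mapsto\int_{kt_0}^{kt_0+\tau}\xi\,dt$, viewed
as an element of the Polish space $C([0,t_0];H^{-2})$. The $\omega_k$ are
independent, with a common law $\mathbb W$. Let $\mathcal S_N$ and
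$\mathcal S$ be the measurable maps that send the data and $\omega_0$ to
$\vec u_N$ and $\vec u$ in $C([0,t_0];\HH)$. By Proposition \ref{prop:loc},
$\mathcal S_N\to\mathcal S$ in $\vec\rho\otimes\mathbb W$-probability.

Define $\vec u$ recursively by
\[
\vec u(kt_0+\cdot)=\mathcal S\big(\vec u(kt_0),\omega_k\big)
\qquad\text{on }[0,t_0].
\]
By the invariance in Proposition \ref{prop:loc}, the law of $\vec u(kt_0)$ is
absolutely continuous with respect to $\vec\rho$. Also, $\vec u(kt_0)$ is
independent of $\omega_k$. So the recursion is well defined. By the semigroup
property of the linear equation, a process solves \eqref{eq} on $\R_+$ if and
only if it solves the restarted equation on each interval $[kt_0,(k+1)t_0]$.
Here we use that $M(u)$ charges no time slice. Statements (i) and (iii)
follow by induction on $k$.

By absolute continuity, it suffices to prove (ii) when the data have law
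$\vec\rho$. Suppose that $\vec u_N(kt_0)\to\vec u(kt_0)$ in probability, and
put
\[
\zeta_N=(\vec u_N(kt_0),\omega_k),\qquad\zeta=(\vec u(kt_0),\omega_k).
\]
By Lemma \ref{lem:trunc}, the law of $\vec u_N(kt_0)$ is within total
variation distance $d_{\rm TV}(\vec\rho,\vec\rho_N)$ of $\vec\rho_N$. Hence
the law of $\zeta_N$ converges in total variation to
$\vec\rho\otimes\mathbb W$, which is the law of $\zeta$. It follows that
$\mathcal S_N(\zeta_N)-\mathcal S(\zeta_N)\to0$ in probability.

Given $\delta>0$, Lusin's theorem provides a compact set of
$\vec\rho\otimes\mathbb W$-measure at least $1-\delta$ on which $\mathcal S$
is uniformly continuous. Both $\zeta_N$ and $\zeta$ lie in this set with
probability at least $1-2\delta-o(1)$. Since $\zeta_N\to\zeta$ in
probability, we get $\mathcal S(\zeta_N)\to\mathcal S(\zeta)$ in probability.
Thus $\vec u_N\to\vec u$ in probability on $[kt_0,(k+1)t_0]$, and (ii)
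follows by induction. \qed

\subsection{Proof of Theorem \ref{thm:mix}}
The spectral gap of a probability measure $\pi$ on $\R^d$ is the largest
$\mathsf g$ such that
$\mathsf g\operatorname{Var}_\pi(f)\le\int|\nabla f|^2d\pi$ for all smooth
$f$. We use two results whose constants do not depend on the dimension.

\smallskip\noindent
(A) \cite[Theorems 1.5 and 5.5]{Mi}. If two log-concave probability measures
on $\R^d$ are at total variation distance at most $\frac12$, then their
spectral gaps agree up to a universal factor.

\smallskip\noindent
(B) \cite[Theorem 1\,(i)]{CLW}. Let $U\in C^2(\R^d)$ be convex, grow at least
quadratically, and satisfy $|\nabla^2U|\le C_U(1+|\nabla U|)$ for some $C_U$.
Suppose that the probability measure proportional to $e^{-U}$ has spectral
gap at least $\mathsf g$. Consider the equation
$x''+\kk x'+\nabla U(x)=\sqrt{2\kk}\,\dot B$. On mean-zero functions in $L^2$
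of its Gibbs measure, its Markov semigroup has norm at most
\[
C_0\exp\Big(-c_0\frac{\mathsf g\kk}{(\sqrt{\mathsf g}+\kk)^2}\,t\Big),
\]
where $C_0,c_0>0$ are universal.

\smallskip
The substitution $y=\sqrt{2\pi}\,x$ puts \eqref{gal} in the form of (B). Let
us check the bound on the Hessian, with constants that may depend on $N$ and
$n$. We have $|\nabla^2U_{N,n}|\les1+\int M_N(y+\eta)dx$. The derivative of
$U_{N,n}$ in the direction of the constant function $1$ is
\[
-s+\nu\g\int_\Sigma M_N(y+\eta)\,dx+\frac{2\bar y}n .
\]
Also, $|\bar y|\les1+|\nabla U_{N,n}|$ by uniform convexity. Hence
$|\nabla^2U_{N,n}|\les1+|\nabla U_{N,n}|$.

Next we bound the spectral gap uniformly. Choose $N_0$ and integers $n(N)$
such that $d_{\rm TV}(\rho_{N,n},\rho)\le\frac14$ for $N\ge N_0$ and
$n\ge n(N)$. Put $n_0=n(N_0)$. Let $N\ge N_0$ and $n\ge\max(n_0,n(N))$. The
images of $\rho_{N,n}$ and $\rho_{N_0,n_0}$ under $u\mapsto\Pi_n(u-\eta)$ are
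at total variation distance at most $\frac12$. They are log-concave measures
on $\mathcal V_n$, with respective potentials
\[
U_{N,n}(y)\qquad\text{and}\qquad
U_{N_0,n_0}(\Pi_{n_0}y)+\frac1{4\pi}\|\nabla(1-\Pi_{n_0})y\|_{L^2}^2 .
\]
The Hessian of the second potential is at least
$\min(\frac{\lambda_1^2}{2\pi},\frac2{n_0V})$. By the Brascamp--Lieb
inequality \cite{BL}, the spectral gap of the second measure has the same
lower bound. By (A), the gap of the first measure is bounded below,
independently of $N$ and $n$.

Let $F_0,F_1$ be bounded continuous functions of finitely many eigenmodes.
For $N\ge N_0$ and large $n$, (B) gives \eqref{mix} for $\vec u_{N,n}$ and
$\vec\rho_{N,n}$, with $C$ and $\lambda$ independent of $N,n,F_0,F_1$. We let
$n\to\infty$ and then $N\to\infty$, using \eqref{pass}. This proves
\eqref{mix} for such $F_0,F_1$. These functions are dense in $L^2(\vec\rho)$
and $\vec\rho$ is invariant, so \eqref{mix} holds in general.

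Finally, let the initial law be $F_0\vec\rho$. If $F_0\in L^2(\vec\rho)$, we
take the supremum over $|F_1|\le1$ in \eqref{mix} and obtain
\[
d_{\rm TV}\big(\operatorname{Law}(\vec u(t)),\vec\rho\big)
\le Ce^{-\lambda t}\|F_0\|_{L^2(\vec\rho)} .
\]
A general density is a limit in $L^1(\vec\rho)$ of bounded densities, and the
evolution does not increase total variation distances. This completes the
proof. \qed

\end{document}
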